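\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}

\def\A{{\rm A}}
\def\B{{\rm B}}
\def\O{{\rm O}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{\large\bf Lambert's Theorem: Which Spaces, Which Forces?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
By Lambert's theorem, the time spent on a Keplerian arc depends on the energy and on only two functions of the ends. Albouy and Zhao extended this property to the Kepler and Hooke problems in constant curvature, and asked whether the central systems which possess it all derive from the Kepler problem. We determine all the natural systems where the time depends on the energy and two functions of the ends, in any dimension and with no assumption of symmetry, near any point where the force is nonzero. They are described by two polynomials, of degrees at most 1 and 2, and by an arbitrary Riemannian manifold (Sect.~\ref{s2}). We prove Lambert's theorem for these systems, for arcs of any length (Sect.~\ref{s4}), and we prove that there is no other system (Sects.~\ref{s5}--\ref{s7}). Exactly four laws of force remain in Euclidean space, two on the sphere and five in hyperbolic space (Sect.~\ref{s8}). Earlier work is reviewed in Sect.~\ref{s9}.

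\section{Preliminaries}\label{s1}
A converse of Lambert's theorem is stronger if its hypothesis concerns fewer arcs. We single out here a small class of arcs on which the elapsed time is a single-valued function of the ends and the energy. Manifolds, metrics and force functions are of class $C^\infty$.

\head{Definition 1.} A {\it natural system} is a Riemannian manifold $({\cal M},g)$ of dimension $n\geq2$ with a {\it force function} $U:{\cal M}\to\R$. Its solutions $t\mapsto q$ have covariant acceleration $\nabla U$. The velocity is $v=\dot q$ and the energy is $H=\|v\|^2/2-U$. An {\it arc} is a solution defined on an interval $[t_\A,t_\B]$, up to a time shift. Its {\it ends} are $\A=q(t_\A)$ and $\B=q(t_\B)$, and its {\it elapsed time} is $\Delta t=t_\B-t_\A>0$. Following \cite{A}, we call {\it continuous change} a path of arcs, that is, a one-parameter family along which $(\A,v_\A,\Delta t)$ is continuous.
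\medskip

The action $w=\int_{t_\A}^{t_\B}\|v\|^2dt$ satisfies, on any smooth family of arcs, Hamilton's formula (\cite{H}; a proof is in \cite{A}, Sect.~4)
\begin{equation}\label{ham}
\delta w=\langle\delta\B,v_\B\rangle-\langle\delta\A,v_\A\rangle+\Delta t\,\delta H.
\end{equation}

Fix a point $\O$ and consider the metrics $(1+\varepsilon U)g$ on a small ball around $\O$. There are a neighborhood $V$ of $\O$ and a number $H_0>0$ such that, for $|\varepsilon|<1/H_0$, any two points of $V$ are joined in the ball by a unique minimizing geodesic, which depends smoothly on these points and on $\varepsilon$. Let $d_\varepsilon$ be its length. If $\A\neq\B$ and $H>H_0$, the geodesic with $\varepsilon=1/H$ carries an arc of energy $H$, by the Maupertuis principle. We call it a {\it fast arc}. Its action and its elapsed time are
\begin{equation}\label{fast}
w_H(\A,\B)=\sqrt{2H}\,d_{1/H}(\A,\B),\qquad \Delta t_H(\A,\B)=\frac{\partial w_H}{\partial H}.
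\end{equation}

\head{Definition 2.} The system is {\it Lambertian at} $\O$ if, for $V$ small enough and $H_0$ large enough, there is a continuous map $f$ from the pairs of distinct points of $V$ to $\R^2$ such that two fast arcs with the same $f(\A,\B)$ and the same $H$ have the same $\Delta t$.
\medskip

Nothing is assumed about the form of $f$. In the Kepler problem, Lambert's $f$ consists of the chord and the sum of the radii.

\section{The statement}\label{s2}

\head{Definition 3.} Let $L$ and $Q$ be polynomials with $\deg L\leq1$ and $\deg Q\leq2$, both positive on an open interval $I$. Let $(N,h)$ be any Riemannian manifold of dimension $n-1$. We call {\it Darboux product} the natural system on $I\times N$ given by
\begin{equation}\label{model}
g=\frac{dz^2}{L(z)\,Q(z)^2}+\frac{L(z)}{Q(z)}\,h,\qquad U=z.
\end{equation}

\head{Theorem 1.} Let $\O$ be a point of a natural system where $dU\neq0$. The following conditions are equivalent.
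\begin{itemize}
\item[(i)] The system is Lambertian at $\O$.
\item[(ii)] For $V$ small enough and $H_0$ large enough, and for any distinct $\A,\B\in V$, the pairs $(v_\A,v_\B)$ of the fast arcs from $\A$ to $\B$ span a vector space of dimension at most 2.
\item[(iii)] A neighborhood of $\O$ is isometric to a Darboux product, by an isometry which sends $U$ to $z$.
\end{itemize}

In a Darboux product the two functions of the ends are explicit, and the restriction to fast arcs can be dropped. The quantities
$$\kappa=\frac{2QQ''-Q'^2}{4},\qquad \nu=\frac{L^2Q''}{2}-LL'Q'+L'^2Q$$
are constants. Let $\sn_\kappa$ be the solution of $y''=-\kappa y$ with $y(0)=0$ and $y'(0)=1$, and let $\cs_\kappa$ be its derivative. Set $r=\int dz/Q$ and $\varphi=L/\sqrt Q$. Given an arc, let $\theta$ be the length of its projection on $N$, and set
\begin{equation}\label{chi}
\chi=\sn_\kappa^2\Bigl(\frac{r_\B-r_\A}{2}\Bigr)+\varphi_\A\varphi_\B\,\sn_\nu^2\Bigl(\frac{\theta}{2}\Bigr).
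\end{equation}

\head{Theorem 2.} In a Darboux product, $\Delta t$ is constant during any continuous change of arc along which $r_\A+r_\B$, $\chi$ and $H$ are constant, provided that $\kappa\chi\neq1$.

\head{Theorem 3.} Let $U$ be a nonconstant function on a connected open subset of Euclidean space, of the unit sphere, or of the hyperbolic space of curvature $-1$. The system is Lambertian at every point where $dU\neq0$ if and only if $U=c_0+c_1U_0$, where $c_0$ and $c_1\neq0$ are constants and $U_0$ is in the following list:
$$\begin{array}{ll}
\hbox{Euclidean space:}&1/\rho,\quad \rho^2,\quad x,\quad 1/x^2;\\
\hbox{sphere:}&\cot\rho,\quad\tan^2\rho;\\
\hbox{hyperbolic space:}&\coth\rho,\quad\tanh^2\rho,\quad\tanh x,\quad\coth^2x,\quad e^{-2\beta}.
\end{array}$$
Here $\rho$ is the distance to a point, $x$ is the signed distance to a totally geodesic hyperplane, and $\beta$ is a horospherical coordinate, in which $g=d\beta^2+e^{2\beta}\|dy\|^2$.

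\head{Remark 1.} Take $L=1$, $Q=z^2$, and the unit sphere for $N$. We get the Kepler problem, with $\kappa=0$ and $\nu=1$. The distance to the center is $-r=\varphi=1/z$, and $4\chi=\|\A\B\|^2$. Theorem 2 is then Theorem 1 of \cite{A}, for arcs without collision. We do not consider collisions in this paper. In a general Darboux product the curvature is not constant, and if $n\geq3$ there need not be any continuous symmetry.

\head{Remark 2.} The six functions of $\rho$ in Theorem 3 are those for which Albouy and Zhao \cite{AZ1} established a Lambert theorem. The other five are limits or other real forms of these. The point of Theorem 3 is that the list is complete. As an example, $U=1/x^2$ corresponds to $L=z$ and $Q=2z$, and the elapsed time depends on $H$, $\|\A\B\|$ and $x_\A x_\B$.

\head{Remark 3.} We will see that $\kappa\chi=1$ is possible only if $\kappa>0$ and $H+z$ is proportional to $L(z)$. This concerns one energy at most. The exception cannot be removed. On the part $0<\rho<3\pi/4$ of the unit sphere, multiply the round metric by $1+\cot\rho$ and take $U=1/(1+\cot\rho)$. This is (\ref{model}) with $L=z$ and $Q=z^2+(1-z)^2$. The arcs of zero energy follow the great circles, and $\sqrt2\,\Delta t$ is the integral of $1+\cot\rho$ with respect to the round length. If we tilt half of the equator about its ends, $\Delta t$ changes, while $r_\A$, $r_\B$, $\theta$ and $H$ do not.

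\section{The Clairaut-Binet equation and the chord}\label{s3}
The metric (\ref{model}) is $(dr^2+\varphi^2h)/L$. If $y$ is the projection of a solution on $N$, Lagrange's equations say that the vector $\varphi^2\dot y/L$ is parallel along $y$. So $y$ moves on a geodesic, and the pair formed by $r$ and the arc length on this geodesic is a solution of the system with $N=\R$. In this section and in the proof of Theorem 2 we may therefore take $N=\R$. We let $\theta$ be the signed displacement along $N$.

The momenta are $p=\dot r/L$ and the constant $C=\varphi^2\dot\theta/L$. Define a variable $\zeta$, a function $P$ and a new time $\sigma$ by
$$d\zeta=\frac{dz}{L^2},\qquad P(\zeta)=\frac{Q}{L^2}=\frac1{\varphi^2},\qquad d\sigma=LP\,dt.$$
Then $d\zeta=P\,dr$, $d\zeta/d\sigma=p$ and $d\theta/d\sigma=C$. The functions $1/L$ and $z/L$ are affine in $\zeta$. The derivative of $(H+z)/L$ with respect to $\zeta$ is the constant $k=L-(H+z)L'$. The energy relation and Hamilton's equation for $p$ read
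\begin{equation}\label{binet}
p^2+C^2P=\frac{2(H+z)}{L},\qquad \frac{d^2\zeta}{d\sigma^2}=k-\frac{C^2}{2}P'(\zeta).
\end{equation}
Up to this point $Q$ could be any positive smooth function, a fact we will use in Sect.~\ref{s7}. As $\deg Q\leq2$, $P$ is a polynomial in $\zeta$, and one checks that $P''=2\nu$ and $2PP''-P'^2=4\kappa$. If $C\neq0$, we get the linear equation
\begin{equation}\label{lin}
\frac{d^2\zeta}{d\theta^2}+\nu\zeta=\frac{k}{C^2}-\frac{P'(0)}{2},
\end{equation}
which in the Kepler problem is the equation of Clairaut and Binet. We regard $\varphi$ as a function of $r$, and we describe the ends by $(m,\ell,\theta)$, with the notation
$$m=\frac{r_\A+r_\B}2,\qquad \ell=\frac{r_\B-r_\A}2,\qquad S=\sn_\nu\frac\theta2,\qquad K=\cs_\nu\frac\theta2.$$

\head{Lemma 1.} We have $\cs_\kappa\ell>0$, and
\begin{gather}
\varphi_\A\varphi_\B(\zeta_\B-\zeta_\A)=\sn_\kappa2\ell,\qquad \varphi_\A\varphi_\B=\varphi(m)^2-\nu\sn_\kappa^2\ell,\label{id1}\\
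\varphi(m)^2-\nu\chi=\varphi_\A\varphi_\B K^2,\qquad 1-\kappa\chi=K^2\cs_\kappa^2\ell+S^2\varphi'(m)^2,\label{id2}\\
\partial\chi/\partial\ell=K^2\sn_\kappa2\ell,\qquad \partial\chi/\partial\theta=\varphi_\A\varphi_\B SK.\label{id3}
\end{gather}

\head{Proof.} From $\varphi=P^{-1/2}$ and $d\zeta=P\,dr$ we get $\varphi'=-\varphi P'/2$, then $\varphi''=-\kappa\varphi$ and $\varphi'^2+\kappa\varphi^2=\nu$. The derivative of $\sn_\kappa(r-r_\A)/\varphi(r)$ is thus $\varphi_\A/\varphi^2=\varphi_\A\,d\zeta/dr$, which gives the first identity. The sum and the product of the two positive numbers $\varphi(m\pm\ell)=\varphi(m)\cs_\kappa\ell\pm\varphi'(m)\sn_\kappa\ell$ give $\cs_\kappa\ell>0$ and the second identity. Since $K^2+\nu S^2=1$, (\ref{chi}) becomes $\chi=K^2\sn_\kappa^2\ell+S^2\varphi(m)^2$, from which (\ref{id2}) and (\ref{id3}) follow.\qed

\head{Lemma 2.} On any arc, $(p_\A+p_\B)\,\varphi_\A\varphi_\B\,S=CK\sn_\kappa2\ell$.

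\head{Proof.} If $C=0$, then $S=0$. If not, put the origin of the angle at the middle of the arc. By (\ref{lin}), the odd part of $\zeta$ is $c\,\sn_\nu$ for some number $c$. So $\zeta_\B-\zeta_\A=2cS$ and $p_\A+p_\B=2cCK$. We conclude with (\ref{id1}).\qed

\head{Lemma 3.} Fix $(m,\ell,\theta,H)$. If $\theta=0$, or if $\chi\neq0$ and $\kappa\chi\neq1$, then the arcs with these data give at most countably many values of $\Delta t$.

\head{Proof.} If $\theta=0$, then $C=0$, and (\ref{binet}) gives $p_\A$ up to sign. The function $r(t)$ is analytic and nonconstant, so it takes the value $r_\B$ at most countably many times.

If $\theta\neq0$, then $C\neq0$. It is enough to show that $C$ has finitely many possible values: (\ref{binet}) then gives $p_\A$ up to sign, and $\theta$, which is monotone in time, gives $\Delta t$. We have $S\neq0$, since otherwise Lemma 2 would give $\sn_\kappa\ell=0$ and $\chi=0$.

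If $K\neq0$, then $\sn_\nu\theta=2SK\neq0$. Solving (\ref{lin}) with the given ends, we find that $p_\A/C$ is an affine function of $1/C^2$. The energy relation at $\A$, divided by $C^2$, becomes a polynomial equation in $1/C^2$. Its constant term is at least $P(\zeta_\A)>0$, so it has finitely many roots.

If $K=0$, then $\theta$ is an odd multiple of the half-period of (\ref{lin}), and $d^2\zeta/d\theta^2$ takes opposite values at the ends. Using $P'=-2\varphi'/\varphi$ and (\ref{id1}), we get
\begin{equation}\label{anti}
\frac{4k}{C^2}=P'(\zeta_\A)+P'(\zeta_\B)=-2\frac{\partial}{\partial m}\log(\varphi_\A\varphi_\B)=-\frac{4\varphi(m)\varphi'(m)}{\varphi_\A\varphi_\B}.
\end{equation}
By (\ref{id2}), $\varphi'(m)\neq0$. This determines $C^2$.\qed
\medskip

If $\kappa\chi=1$, then (\ref{id2}) gives $K=\varphi'(m)=0$, and (\ref{anti}) gives $k=0$. This is the claim at the beginning of Remark 3.

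\section{A variational proof of Theorem 2}\label{s4}
We follow Hamilton's method, as presented in \cite{A} and \cite{AZ1}: we look for a displacement of the ends which leaves the action unchanged. Such a displacement is called a {\it Lambert vector} in \cite{AZ1}. Ours is
$$X=\varphi_\A\varphi_\B\,S\,\frac{\partial}{\partial\ell}-K\sn_\kappa(2\ell)\,\frac{\partial}{\partial\theta}.$$
By (\ref{id3}), it preserves $m$ and $\chi$. The arcs, up to translation along $N=\R$, form a manifold ${\cal A}$ with coordinates $(r_\A,p_\A,C,\Delta t)$, on which (\ref{ham}) reads
\begin{equation}\label{ham2}
dw=(p_\B-p_\A)\,dm+(p_\A+p_\B)\,d\ell+C\,d\theta+\Delta t\,dH.
\end{equation}

\head{Lemma 4.} There is a vector field $\hat X$ on ${\cal A}$ which projects onto $X$ and preserves $H$ and $\Delta t$.

\head{Proof.} Send an arc to the point $(m,\ell,\theta,\Delta t)$ with the covector $(p_\B-p_\A,\,p_\A+p_\B,\,C,\,-H)$. This embeds ${\cal A}$ in $T^*\R^4$. By (\ref{ham2}), the Liouville form restricts to $d(w-H\Delta t)$, so the image is Lagrangian. The pairing of the covector with $X$ is a function on the cotangent bundle which vanishes on ${\cal A}$, by Lemma 2. Its Hamiltonian vector field is therefore tangent to ${\cal A}$. This field projects onto $X$. It preserves the conjugate variables $\Delta t$ and $-H$, since the function involves neither of them.\qed

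\head{Proof of Theorem 2.} Suppose first that $\chi\neq0$. The level set of $(m,\chi)$ is then, near each of its points, a curve along which $X\neq0$. If $K\neq0$, this follows from (\ref{id3}). If $K=0$, the first identity (\ref{id2}) shows that the level set is given by $K=0$ and $m$ constant, and $X$ is a nonzero multiple of $\partial/\partial\ell$ there.

Consequently, during a small part of the change, the ends are obtained from a fixed point $(m,\ell,\theta)$ by following $X$ during a time $\tau$ which is a continuous function of the parameter of the change. Move each arc along $\hat X$ during the time $-\tau$. We get a continuous change with the same values of $\Delta t$, now with $(m,\ell,\theta,H)$ fixed. By Lemma 3, the continuous function $\Delta t$ takes at most countably many values. It is constant.

Suppose now that $\chi=0$. Then $\ell=S=0$, and $\theta$ is constant during the change. If $\theta=0$, Lemma 3 applies again. If not, $\theta$ is a multiple of the period of (\ref{lin}). The arcs with this $\theta$ form a hypersurface of ${\cal A}$, with coordinates $(r_\A,p_\A,C)$, on which $\ell=0$ and $p_\B=p_\A$. We use the classical argument relating period and energy. On this hypersurface (\ref{ham2}) is $dw=\Delta t\,dH$, so $d\Delta t\wedge dH=0$. As $\partial H/\partial C\neq0$, $\Delta t$ is locally a function of $H$.\qed

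\head{Proof of (iii)$\Rightarrow$(i) in Theorem 1.} A fast arc projects onto a minimizing geodesic of $N$, so $\theta$ is the distance between the projections of the ends, and $f=(m,\chi)$ is a continuous function of $(\A,\B)$. The elapsed time is that of the fast arc with the same $(m,\ell,\theta,H)$ in the system with $N=\R$. For each $m$, $\chi$ has a nondegenerate minimum at $\ell=\theta=0$. The nearby level sets are small closed curves around this point. They cross $\theta=0$ at $\ell=\pm\ell_0$, where $\sn_\kappa^2\ell_0=\chi$. Along such a curve, the fast arcs of energy $H$ form a continuous change. Theorem 2 reduces the computation of $\Delta t$ to the case $\theta=C=0$:
$$\Delta t=\int_{m-\ell_0}^{m+\ell_0}\frac{dr}{\sqrt{2L(z)(H+z)}}.$$
This depends only on $m$, $\chi$ and $H$.\qed

\section{The neighborhood of a rectilinear arc}\label{s5}
We now start from an arbitrary natural system and a point $\O$ where $dU\neq0$. In the next three lemmas, differentials are taken with respect to $(\A,\B)$. By (\ref{ham}), condition (ii) says that the covectors $dw_H$, $H>H_0$, span a space of dimension at most 2 at each pair of distinct points.

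\subsection{Reduction to rectilinear arcs}

\head{Lemma 5.} In Theorem 1, (i) implies (ii).

\head{Proof.} Suppose that three of the $d\Delta t_H$ are independent at some pair. The three functions $\Delta t_H$ are then coordinates on a small three-dimensional submanifold of pairs. On this submanifold $f$ is a continuous injection into $\R^2$, which contradicts the invariance of domain. So the $d\Delta t_H$ span a space of dimension at most 2. Let $\xi$ be a tangent vector which they all annihilate. By (\ref{fast}), the derivative $\partial_\xi w_H$ does not depend on $H$, and is equal to $\sqrt{2H}\,\partial_\xi d_0+O(H^{-1/2})$. So it is zero.\qed
\medskip

We assume (ii) until the end of Sect.~\ref{s7}.

\head{Lemma 6.} Near $\O$, $\|\nabla U\|$ is a function of $U$.

\head{Proof.} For small $\tau$ and for $\A$, $\B$ near $\O$, let $q_\tau:[0,1]\to{\cal M}$ be the short solution from $\A$ to $\B$ of the system with force function $\tau U$. Set
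$$\Phi=\int_0^1\Bigl(\frac12\|\dot q_\tau\|^2+\tau U(q_\tau)\Bigr)dt=\Phi_0+\tau\Phi_1+\tau^2\Phi_2+O(\tau^3).$$
This function is smooth, even where $\A=\B$. If $\A\neq\B$ and if $\tau>0$ is small enough, $q_\tau$ is a fast arc with rescaled time, and $d\Phi=\sqrt\tau\,(-v_\A,v_\B)$. So $d\Phi_0$, $d\Phi_1$ and $d\Phi_2$ are linearly dependent. Write $\B=\exp_\A(\rho e)$ with $\|e\|=1$. As $\Phi_0=\rho^2/2$, we have $d\rho\wedge d\Phi_1\wedge d\Phi_2=0$ in the variables $(\A,e,\rho)$, for $\rho>0$ and, by continuity, for $\rho=0$.

When $\A=\B$, we have $q_\tau=\A-\tau t(1-t)\nabla U/2+O(\tau^2)$ in any chart. Since $\partial\Phi/\partial\tau=\int_0^1U(q_\tau)dt$, we get $\Phi_1=U$ and $\Phi_2=-\|\nabla U\|^2/24$ at $\rho=0$. Hence $dU\wedge d\|\nabla U\|^2=0$.\qed
\medskip

Add a constant so that $U(\O)=0$. Write $z=U$ and $\|\nabla U\|=u(z)>0$. Let $N$ be a small piece of the hypersurface $U=0$ around $\O$. The flow of $\nabla U/u^2$ gives coordinates $(z,y)$ on a neighborhood of a set $[a,b]\times N\subset V$, with $a<0<b$, in which
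\begin{equation}\label{gz}
g=\frac{dz^2}{u^2}+\frac{\gamma_z}{u}.
\end{equation}
Here $\gamma_z$ is a metric on $N$ which depends on $z$. The lines where $y$ is constant carry fast arcs, which we call {\it rectilinear}. The nearby fast arcs from the level $a$ to the level $b$ are graphs $z\mapsto y$. Set
$$s=\sqrt{H+z},\qquad s_a=\sqrt{H+a},\qquad s_b=\sqrt{H+b}.$$
These graphs are the critical points, and $W=w/\sqrt2$ is the critical value, of
\begin{equation}\label{J}
\int_a^b\frac su\sqrt{1+u\,\gamma_z(y',y')}\;dz.
\end{equation}

\head{Lemma 7.} Let $x\mapsto c(x)$ be a regular curve in $N$. Take $\A=(a,c(0))$ and $\B=(b,c(x))$, and let $W_i(H)$ be the coefficient of $x^i$ in the Taylor expansion of $W$. Then, with coefficients independent of $H$,
\begin{equation}\label{span}
W_2\in{\rm span}(s_a,s_b),\qquad W_4\in{\rm span}(s_a,\,s_b,\,1/s_a,\,1/s_b).
\end{equation}

\head{Proof.} At the pair with $x=0$, we have $dW=s_b\,dz_\B/u(b)-s_a\,dz_\A/u(a)$. As $s_a/s_b$ is monotone in $H$, two distinct energies give two functions $W$ with independent differentials. By (ii), on a neighborhood of this pair which does not depend on $H$, every $W$ is a function of these two. These two functions are also local coordinates on the surface of the rectilinear pairs $\bigl((\alpha,c(0)),(\beta,c(0))\bigr)$. So there are smooth functions $\alpha(x)$ and $\beta(x)$, independent of $H$, such that
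$$W=\int_{\alpha(x)}^{\beta(x)}\frac su\,dz.$$
As $W_1=0$, both $\alpha-a$ and $\beta-b$ are $O(x^2)$. Thus $W_2$ involves only the values of $s/u$ at $a$ and $b$, and $W_4$ only these values and those of $\partial(s/u)/\partial z$.\qed
\medskip

To compute $W_2$ and $W_4$, choose coordinates on $N$ in which $c(x)=(x,0,\dots,0)$, and set $y=xY$. The functional (\ref{J}) becomes $W_0+x^2J_2+x^3J_3+x^4J_4+O(x^5)$, where
\begin{align*}
J_2&=\frac12\int s\,\gamma_{ij}Y_i'Y_j',\qquad\qquad J_3=\frac12\int s\,(\partial_k\gamma_{ij})Y_kY_i'Y_j',\\
J_4&=\frac14\int s\,(\partial_k\partial_l\gamma_{ij})Y_kY_lY_i'Y_j'-\frac18\int su\,(\gamma_{ij}Y_i'Y_j')^2.
\end{align*}
Repeated indices are summed, and the coefficients are evaluated at $y=0$. From here to the end of Sect.~\ref{s6}, integrals are taken over $[a,b]$ with respect to $z$. The critical point is $Y=Y^0+xY^1+\cdots$, where $Y^0$ minimizes $J_2$ among the paths from $0$ to $(1,0,\dots,0)$, and the next terms vanish at both ends. The differential $DJ_2(Y^0)$ annihilates these terms. The equation for $Y^1$ says that it realizes the minimum in the resulting formula
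\begin{equation}\label{W4}
W_2=J_2(Y^0),\qquad W_4=J_4(Y^0)+\min_{Z(a)=Z(b)=0}\bigl(J_2(Z)+DJ_3(Y^0)Z\bigr).
\end{equation}

\subsection{The second order}
Let ${\cal E}$ be the space of the functions $R_a(H)/s_a+R_b(H)/s_b$, where $R_a$ and $R_b$ are polynomials.

\head{Lemma 8.} Let $G$ be continuous on $[a,b]$. If $\int G/s$ or $\int G/s^3$ vanishes for all large $H$, then $G=0$. If $\int G/s^3\in{\cal E}$, then $G$ is a polynomial.

\head{Proof.} In the first case, the expansion in $1/H$ shows that all the moments of $G$ vanish. For the second, let ${\cal E}_d$ consist of the elements of ${\cal E}$ with $R_a$ and $R_b$ of degree at most $d$ which are $O(H^{-3/2})$ as $H\to+\infty$. Such an element is zero if $R_b=0$, so $\dim{\cal E}_d\leq d+1$. If $\Pi$ is a polynomial of degree at most $d$, its expansion in powers of $z+H=s^2$ shows that $\int\Pi/s^3\in{\cal E}_d$. The map $\Pi\mapsto\int\Pi/s^3$ is injective, hence onto ${\cal E}_d$. As $\int G/s^3$ belongs to some ${\cal E}_d$, $G$ is equal to some $\Pi$.\qed

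\head{Lemma 9.} There is a smooth field $\Lambda$ of $\gamma_0$-symmetric endomorphisms of $TN$ such that, for $z\in[a,b]$, $1+z\Lambda$ is positive definite and $\gamma_z=\gamma_0\bigl((1+z\Lambda)^{3/2}\,\cdot\,,\cdot\,\bigr)$.

\head{Proof.} Fix a point of $N$. Along $Y^0$ the covector $s\gamma_zY'$ is constant. So $2W_2$ is the value at $c'(0)$ of the quadratic form $(\int\gamma_z^{-1}/s)^{-1}$. As $c'(0)$ is arbitrary, (\ref{span}) shows that this form is $s_aE_a+s_bE_b$, where the forms $E_a$ and $E_b$ do not depend on $H$. Letting $H\to+\infty$, we see that $E_a+E_b$ is positive definite. So there is a basis in which $E_a$ and $E_b$ are both diagonal. By Lemma 8, $\gamma_z^{-1}$ is diagonal in this basis for every $z$.

A diagonal entry $G(z)>0$ satisfies $\int G/s=1/(e_as_a+e_bs_b)$, with $e_a+e_b>0$. The first two terms of the expansion in $1/H$ give $(ae_a+be_b)/(e_a+e_b)=\int zG\big/\int G$. This number lies in $]a,b[$, so $e_a$ and $e_b$ are positive. On the other hand, if $L$ is a positive affine function on $[a,b]$, differentiation of $s/\sqrt L$ gives
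\begin{equation}\label{abel}
\int\frac{1}{sL^{3/2}}=\frac{2(b-a)}{L(b)\sqrt{L(a)}\;s_a+L(a)\sqrt{L(b)}\;s_b}.
\end{equation}
We can choose $L(a)>0$ and $L(b)>0$ so that this is $1/(e_as_a+e_bs_b)$. By Lemma 8, $G=L^{-3/2}$. Rescaling the basis vectors, we arrange that $L(0)=1$ for each entry. This gives the formula at each point. Finally, $\Lambda=\frac23\gamma_0^{-1}\,\partial_z\gamma_z|_{z=0}$ is smooth.\qed

\section{The fourth order and a sum of squares}\label{s6}
So far $\Lambda$ may have several eigenvalues, and they may vary on $N$. We exclude both possibilities. Call a point of $N$ {\it regular} if the number of distinct eigenvalues is constant near it. The regular points form a dense open set. Near each of them there is a smooth $\gamma_0$-orthonormal frame of eigenvectors.

\head{Proposition 1.} Let $\lambda_1,\dots,\lambda_{n-1}$ be the eigenvalues of $\Lambda$ at a regular point, and let $L_j=1+\lambda_jz$. For each $i$ there are a polynomial $P_i$ and real affine functions $M_{ij}(z)$ such that, on $[a,b]$,
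\begin{equation}\label{squares}
u=L_i^{5/2}\,P_i\Bigl(\frac z{L_i}\Bigr)-\sum_{j:\ \lambda_j\neq\lambda_i}M_{ij}^2\sqrt{L_j}.
\end{equation}

\head{Proof.} We take $i=1$. Let $c$ be the integral curve of the first vector of the frame, starting from the given point. Choose the coordinates so that $c$ is the first axis and the coordinate vectors coincide with the frame along $c$.

\medskip{\bf Reduction to $\lambda_1=0$.} Formula (\ref{W4}) defines $W_4$ for all $H>-a$. As $Y^0$ and $Y^1$ are given by quadratures, $W_4$ is analytic in $H$, and (\ref{span}) holds for all $H>-a$. We apply a Darboux inversion (see \cite{AZ2}):
$$\tilde z=\frac z{L_1},\qquad\tilde H=\frac{H}{1-\lambda_1H},\qquad\tilde u=\frac{u}{L_1^{5/2}},\qquad\tilde\gamma=\frac{\gamma}{L_1^{3/2}}.$$
For $H$ slightly larger than $-a$, we have $1-\lambda_1H>0$. Since $H+z=(1-\lambda_1H)L_1(\tilde H+\tilde z)$ and $dz=L_1^2\,d\tilde z$, the functional (\ref{J}) is $\sqrt{1-\lambda_1H}$ times the same functional written with tildes. As $1/(1-\lambda_1H)=1+\lambda_1\tilde H$, the condition (\ref{span}) on $W_4$ gives the same condition on $\tilde W_4$. It holds on an interval, hence everywhere by analyticity. Moreover $(1+z\Lambda)/L_1=1+\tilde z(\Lambda-\lambda_1)$. Finally, (\ref{squares}) for $\tilde u$, multiplied by $L_1^{5/2}$, gives (\ref{squares}) for $u$. So we may assume $\lambda_1=0$.

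\medskip{\bf Computation of $W_4$.} Let $\omega_k$ be the dual frame and $\lambda_k(y)$ the eigenvalues at $y$. We have $\gamma_z=\sum_k(1+\lambda_k(y)z)^{3/2}\omega_k^2$, and this form is diagonal along the first axis. Since $\lambda_1(0)=0$, we find at $y=0$ that:
\begin{itemize}
\item[--] $G_j=\partial_j\gamma_{11}$ is an affine function of $z$, say $G_j=c_j+3c_j'z$;
\item[--] $G_0=\partial_1^2\gamma_{11}/2$ is a polynomial in $z$;
\item[--] $\partial_1\gamma_{1j}=0$ for $j\neq1$.
\end{itemize}
Set $T_j=\int1/(sL_j^{3/2})$ and $T=T_1=2(s_b-s_a)$. The only nonzero component of $Y^0$ is the first one, $2(s-s_a)/T$, with derivative $1/(sT)$. Hence
$$T^2DJ_3(Y^0)Z=\sum_j\int\frac{G_jZ_j}{2s}+2\int G_1(s-s_a)Z_1'=-\sum_j\int F_jZ_j'.$$
Here, for $j\neq1$, $F_j=s\bigl(c_j+c_j'(z-2H)\bigr)$ is a primitive of $G_j/(2s)$, while $F_1$ is the same expression with $j=1$, minus $2G_1(s-s_a)$. As $J_2(Z)=\frac12\sum_j\int sL_j^{3/2}Z_j'^2$, the minimum in (\ref{W4}) is computed separately for each $j$, under the single constraint $\int Z_j'=0$. We obtain
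\begin{equation}\label{W4b}
-8T^4W_4=\int\frac u{s^3}-16\int\frac{G_0(s-s_a)^2}{s}+4\sum_j\biggl[\int\frac{F_j^2}{sL_j^{3/2}}-\frac1{T_j}\Bigl(\int\frac{F_j}{sL_j^{3/2}}\Bigr)^2\biggr].
\end{equation}

\medskip{\bf The terms which belong to ${\cal E}$.} The space ${\cal E}$ is a module over the ring ${\cal R}=\R[H]+\R[H]s_as_b$, and $T^2\in{\cal R}$. By (\ref{span}), the left-hand side of (\ref{W4b}) is in ${\cal E}$. For any polynomial $\Pi(z,H)$,
$$\int\Pi\in\R[H],\qquad\int\frac{\Pi}{s}\in\R[H]s_a+\R[H]s_b.$$
It follows that the term with $G_0$ is in ${\cal E}$. If $\lambda_j=0$, then $F_j$ has the form $s\Pi_1+s_a\Pi_2$, so $\int F_j^2/s\in{\cal E}$ and $\int F_j/s\in{\cal R}$. If $\lambda_j\neq0$, then $\int F_j/(sL_j^{3/2})$ is a polynomial in $H$. In both cases $1/T_j\in{\cal E}$, by (\ref{abel}). What remains of (\ref{W4b}) is
\begin{equation}\label{rest}
\int\frac u{s^3}+4\sum_{j:\ \lambda_j\neq0}\int\frac{F_j^2}{sL_j^{3/2}}\in{\cal E}.
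\end{equation}

\medskip{\bf The squares.} Fix $j$ with $\lambda_j\neq0$. Set $\xi=z+1/\lambda_j$ and $\eta=H-1/\lambda_j$. Then $L_j=\lambda_j\xi$, $s^2=\xi+\eta$, and $F_j=s\bigl(e+e'(\xi-2\eta)\bigr)$ for two real constants $e$ and $e'$. For polynomials in $(\xi,\eta)$, write $\Pi_1\equiv\Pi_2$ if $\int(\Pi_1-\Pi_2)/(s^3L_j^{3/2})\in{\cal E}$. Such a congruence may be multiplied by $\eta$. Integrating the derivative of $\xi^{l+1}/(sL_j^{3/2})$, we get
$$(2l-1)\,\eta\,\xi^l+2(l-1)\,\xi^{l+1}\equiv0.$$
The cases $l=1$, $0$ and $2$ give in turn $\eta\xi\equiv0$, $\eta^2\equiv0$ and $3\eta^2\xi^2+2\eta\xi^3\equiv0$. Hence
\begin{align*}
(\xi+\eta)^2&\equiv\xi^2,\\
(\xi+\eta)^2(\xi-2\eta)=\xi^3-3\eta^2\xi-2\eta^3&\equiv\xi^3,\\
(\xi+\eta)^2(\xi-2\eta)^2=\xi^4-2\eta\xi^3-3\eta^2\xi^2+4\eta^3\xi+4\eta^4&\equiv\xi^4.
\end{align*}
So $4s^2F_j^2\equiv4\xi^2(e+e'\xi)^2=L_j^2M_{1j}^2$, where $M_{1j}=2(e+e'\xi)/\lambda_j$. Now (\ref{rest}) becomes
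$$\int\frac1{s^3}\Bigl(u+\sum_{j:\ \lambda_j\neq0}M_{1j}^2\sqrt{L_j}\Bigr)\in{\cal E}.$$
By Lemma 8, the expression in parentheses is a polynomial.\qed

\head{Proposition 2.} On $[a,b]\times N$ the metric has the form (\ref{model}), where $L=1+\lambda z$ for a constant $\lambda$, and $Q=L^2P(z/L)$ for a polynomial $P$.

\head{Proof.} The functions $\sqrt{1+\lambda z}$, for distinct values of $\lambda$, are linearly independent over the rational functions. Indeed, if $\lambda\neq0$, analytic continuation around $-1/\lambda$ changes the sign of the corresponding function only.

Suppose that $\lambda_1\neq\lambda_2$ at a regular point. Compare the coefficients of $\sqrt{L_1}$ in (\ref{squares}) for $i=1$ and for $i=2$. We get
$$L_1^2P_1(z/L_1)=-\sum_{j:\ \lambda_j=\lambda_1}M_{2j}^2\leq0.$$
Then (\ref{squares}) with $i=1$ gives $u\leq0$, which is absurd. So $\Lambda$ has a single eigenvalue $\lambda$ at each regular point, and $u$ is a nonzero rational multiple of $\sqrt{1+\lambda z}$. As $u$ does not depend on the point, neither does $\lambda$. By density $\Lambda=\lambda$ everywhere, and $\gamma_z=L^{3/2}\gamma_0$. We set $h=\gamma_0$ and $Q=u/\sqrt L$ in (\ref{gz}).\qed

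\section{The degree of the polynomial}\label{s7}
The following proposition gives $\deg Q\leq2$ and completes the proof of Theorem 1.

\head{Proposition 3.} The polynomial $P$ of Proposition 2 has degree at most 2.

\head{Proof.} Equations (\ref{binet}) now apply, with $\zeta=z/L$. Take $\A=(a,c(0))$ and $\B=(b,c(\theta))$, where $c$ is a geodesic of $(N,h)$ with unit speed and $\theta\geq0$ is small. Parametrize each fast arc from $\A$ to $\B$ by $x\in[-1,1]$, with $d\sigma=\sigma_0\,dx$ for a constant $\sigma_0$. Then $2\sigma_0C=\theta$, and
\begin{equation}\label{bvp}
\zeta''=2j+\varepsilon F(\zeta),\qquad\hbox{where}\quad 2j=\sigma_0^2k,\quad\varepsilon=\frac{\theta^2}8,\quad F=-P'.
\end{equation}
The boundary values $\zeta(\pm1)=\zeta_*\pm\mu$ are fixed, with $\mu\neq0$. If $\theta>0$, condition (ii) says that the triples $(p_\A,p_\B,C)$ of the fast arcs lie in a plane through the origin. So the points $\bigl(\zeta'(-1),\zeta'(1)\bigr)=\frac{\theta}{2C}(p_\A,p_\B)$ lie on a line.

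The number $j$ is a continuous function of $(H,\theta)$, including at $\theta=0$. There the solution is
$$\zeta_0=\zeta_*+\mu x+j(x^2-1),$$
and $(\mu-2j)/(\mu+2j)=p_\A/p_\B$ is proportional to $s_a/s_b$. So $j$ is not constant in $H$. By the intermediate value theorem, there is an open interval of values of $j$ which are all attained, for every small $\theta$, with $H$ in a fixed compact interval. The corresponding solutions of (\ref{bvp}) are close to $\zeta_0$. They are thus the solutions $\zeta=\zeta_0+\varepsilon\zeta_1+O(\varepsilon^2)$, smooth in $(j,\varepsilon)$, given by the implicit function theorem. Set
$$D=\zeta'(1)-\zeta'(-1)=4j+\varepsilon\int_{-1}^1F(\zeta)\,dx,\qquad E=\int_{-1}^1xF(\zeta)\,dx.$$
An integration by parts gives $\zeta'(1)+\zeta'(-1)=2\mu+\varepsilon E$. So, for each small $\varepsilon>0$, the curve $j\mapsto(D,E)$ lies on a line:
\begin{equation}\label{line}
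\frac{\partial D}{\partial j}\frac{\partial^2E}{\partial j^2}-\frac{\partial E}{\partial j}\frac{\partial^2D}{\partial j^2}=0.
\end{equation}

At $\varepsilon=0$, this says that $\int_{-1}^1xF(\zeta_0)\,dx$ is affine in $j$. Let $d$ be the degree of $F$, and suppose $d\geq2$. By parity, the coefficient of $j^{d-1}$ in this integral is the leading coefficient of $F$ multiplied by $d\,\mu\int_{-1}^1x^2(x^2-1)^{d-1}dx\neq0$. So $d=2$.

It remains to exclude this case. An affine change of $\zeta$, together with an affine change of $j$ whose constant term is proportional to $\varepsilon$, reduces it to $F=\zeta^2$, still with $\mu\neq0$. Then $\zeta_1''=\zeta_0^2$ and $\zeta_1(\pm1)=0$. Denoting by dots the terms of lower degree in $j$, the even and odd parts of $\zeta_1$ are
$$\frac{j^2}{30}(x^6-5x^4+15x^2-11)+\cdots,\qquad\frac{\mu j}{30}(3x^5-10x^3+7x)+\cdots.$$
The coefficient of $\varepsilon$ in $E$ is $2\int_{-1}^1x\zeta_0\zeta_1\,dx=2\mu j^2\bigl(-\frac{16}{189}-\frac{16}{525}\bigr)+\cdots$. So
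\begin{align*}
D&=4j+\varepsilon\Bigl(\frac{16}{15}j^2+\cdots\Bigr)+O(\varepsilon^2),\\
E&=\frac43\mu\zeta_*-\frac8{15}\mu j+\varepsilon\Bigl(-\frac{1088}{4725}\mu j^2+\cdots\Bigr)+O(\varepsilon^2).
\end{align*}
The coefficient of $\varepsilon$ in (\ref{line}) is $\bigl(-\frac{8704}{4725}+\frac{256}{225}\bigr)\mu=-\frac{3328}{4725}\mu\neq0$. This is a contradiction. So $\deg F\leq1$.\qed

\section{Spaces of constant curvature}\label{s8}

\head{Proof of Theorem 3.} Suppose that the system is Lambertian at a point where $dU\neq0$. By Theorem 1, near this point $g=d\rho^2+\psi^2h$, where $\psi=\sqrt{L/Q}$ and where $\rho$ is now the arc length defined by $dU/d\rho=Q\sqrt L$. We compute
$$\psi_\rho=\frac{L'Q-LQ'}{2\sqrt Q},\qquad-\frac{\psi_{\rho\rho}}{\psi}=\kappa L+\frac{L'QQ'}4.$$
The second quantity is the sectional curvature of the planes containing $\nabla U$. It is a polynomial of degree 3 in $z$ unless $L'=0$ or $\deg Q\leq1$. When $\deg Q\leq1$, $L'Q-LQ'$ is constant. This leaves three cases.
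\begin{itemize}
\item[(a)] $L$ is constant. Then $dU/d\rho$ is proportional to $1/\psi^2$.
\item[(b)] $L'\neq0$ and $L'Q-LQ'$ is a nonzero constant. Then $dU/d\rho=\psi Q^{3/2}$ is proportional to $\psi/\psi_\rho^3$.
\item[(c)] $L'\neq0$ and $Q$ is proportional to $L$. Then $\psi$ is constant and $L^{-1/2}$ is an affine function of $\rho$.
\end{itemize}
All the principal curvatures of a level set of $U$ are equal to the constant $\psi_\rho/\psi$. By the classical description of such hypersurfaces in a space of constant curvature, the level sets are pieces of concentric spheres, of hypersurfaces equidistant from a hyperplane, or of concentric horospheres. Up to a constant factor, and to the sign and the origin of $\rho$, $\psi$ is therefore $\rho$ or $1$ in Euclidean space, $\sin\rho$ on the sphere, and $\sinh\rho$, $\cosh\rho$ or $e^\rho$ in hyperbolic space. In the notation of the theorem, case (a) gives $1/\rho$, $x$, $\cot\rho$, $\coth\rho$, $\tanh x$ and $e^{-2\beta}$. Case (b) gives $\rho^2$, $\tan^2\rho$, $\tanh^2\rho$, $\coth^2x$ and again $e^{-2\beta}$. Case (c) gives $1/x^2$.

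So $U$ is analytic on any component $\Omega$ of the set $dU\neq0$, and agrees near a point of $\Omega$ with a function $U_1=c_0+c_1U_0$. As $U_1$ tends to infinity at its singularities, the equality extends to all of $\Omega$. A boundary point of $\Omega$ in the domain of $U$ is a critical point of $U_1$. There are at most two such points, and they do not disconnect the domain. So $U=U_1$ everywhere.

Conversely, for each function in the list take, up to positive factors, $(L,Q)=(1,\psi^{-2})$ in case (a), $(\psi^2\psi_\rho^{-2},\psi_\rho^{-2})$ in case (b), and $(x^{-2},x^{-2})$ in case (c). These are polynomials in $U$ of the required degrees. Adjust the factors so that $LQ^2=\|\nabla U\|^2$, and rescale $h$. We get a Darboux product near each point where $dU\neq0$.\qed

\section{Two histories}\label{s9}
Theorem 1 joins the history of Lambert's theorem to that of Bertrand's problem. We recall the steps on which we relied. Detailed timelines are in \cite{A} and \cite{AZ2}, which are our sources for the oldest works.

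{\bf 1761.} Lambert \cite{L} proves his theorem for elliptic arcs. Euler had found the parabolic case in 1743.

{\bf 1834.} Hamilton \cite{H} shows that the action has the same property as the time, and deduces Lambert's theorem from (\ref{ham}).

{\bf 1837.} Jacobi decomposes the velocities at both ends of a Keplerian arc along the chord and the radii (see \cite{A}, Sects.~9 and 10.2). Only two coefficients depend on the arc. This is condition (ii) of Theorem 1 for the Kepler problem.

{\bf 1877.} Darboux \cite{D1} extends Bertrand's search for the systems with closed orbits to surfaces of revolution. We named the products (\ref{model}) after him because the surfaces he finds are of this kind. In 1889 he introduces the inversion \cite{D2} which we used in Sect.~\ref{s6}.

{\bf 1992.} Perlick \cite{P} solves Bertrand's problem for static spherically symmetric spacetimes, and obtains three-dimensional counterparts of Darboux's surfaces.

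{\bf 2017.} Albouy \cite{A} states Lambert's theorem in terms of continuous changes and shortens Hamilton's proof, treating the three kinds of conic section together. Theorem 2 is modeled on his statement.

{\bf 2019.} Albouy and Zhao \cite{AZ1} define the Lambert vectors. They prove a Lambert theorem for the Hooke problem and, by Appell's projection, for the Kepler and Hooke problems in constant curvature.

{\bf 2022.} The same authors \cite{AZ2} show that Darboux's systems are the Kepler problems in constant curvature and their Darboux inverses. They expect these inverses to inherit Lambert's property, but leave open the cases of nonconstant curvature, since an inversion does not apply to all the arcs. They also ask whether every central system with a nontrivial Lambert vector field is an image of the Kepler problem by the transformations of Appell and Darboux.

\section{Final comments}\label{s10}

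\subsection{Comments on the questions of Albouy and Zhao}
Theorem 2 confirms their expectation for arcs of any energy and any length, with one exception. Remark 3 shows that their caution was justified.

Consider now their converse question. On a surface of revolution with an invariant force function, the rotation gives a Lambert vector, that is, a vector annihilated by $(-v_\A,v_\B)$ for all the arcs from $\A$ to $\B$. Suppose that there is a second one, independent of the first, at a dense set of pairs. This is the case if the system is analytic and connected and has a nontrivial analytic Lambert vector field. As the pairs form a manifold of dimension 4, condition (ii) holds on a dense set, and so everywhere by continuity. The system is then a Darboux product near each point where $dU\neq0$.

In such a product, the metric $Lg=dr^2+\varphi^2d\theta^2$ has constant curvature $\kappa$. If $\nu>0$, $\zeta=\int dr/\varphi^2$ is, up to constants, the force function of the Kepler problem for this metric. If $\nu\leq0$, it is one of the degenerate forms $x$, $\tanh x$ or $e^{-2\beta}$, which have no center. If $L$ is constant, our system is this problem. If not, $1/L$ is a nonconstant affine function of $\zeta$, and our system is, up to constants, its Darboux inverse. So the local answer is yes, provided that the three degenerate forms are counted among the Kepler problems.

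\subsection{Comments on the hypotheses}
In dimension 2, the rotational symmetry is a conclusion of Theorem 1. So is the regularity which Bertrand and Darboux took as their starting point: by (\ref{lin}), the displacement $\theta$ between two successive apsides of a noncircular orbit is always $\pi/\sqrt\nu$. Both facts follow from an assumption on short and fast arcs alone.

Two questions remain open. The sign argument in Proposition 2 uses the positivity of $g$, and we do not know the classification for indefinite metrics. We have also not classified the systems where the elapsed time depends on the energy and on three functions of the ends.

\end{document}
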